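\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\allowdisplaybreaks

\title{A Short Proof of the Kernel Function Identities\\ for $q$-Heun Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Takemura's kernel function identity for the $q$-Heun equation. The $q$-Heun operator is a sum of two first-order operators, and for each of them the identity is, term by term, a rewriting of the equations that define the kernel. The same splitting proves the identities for the two variants of the $q$-Heun equation, and it yields the $q$-integral transformations of all three equations at once.
\end{abstract}

\section{Introduction}

Every second-order Fuchsian equation with four singular points can be brought to Heun's form
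\begin{equation*}
y''+\left(\frac{\gamma}{z}+\frac{\delta}{z-1}+\frac{\epsilon}{z-t}\right)y'+\frac{\alpha\beta z-B}{z(z-1)(z-t)}\,y=0,
\qquad \gamma+\delta+\epsilon=\alpha+\beta+1 .
\end{equation*}
Kazakov and Slavyanov \cite{KS} showed that an Euler integral carries solutions of one Heun equation to solutions of another. Transformations of this kind come from identities $\mathcal A_x\Phi(x,s)=\mathcal B_s\Phi(x,s)$, in which the two operators act on different variables. One then calls $\Phi$ a kernel function. Kernel functions for the Ruijsenaars--van Diejen difference operators are found in \cite{KNS,Rui}.

The $q$-Heun equation goes back to Hahn \cite{Hahn}. Takemura \cite{TakR} recovered it as the eigenvalue problem $A^{\langle4\rangle}g=Eg$ for the degenerate Ruijsenaars--van Diejen operator
\begin{align}
&A^{\langle4\rangle}(x;h_1,h_2,l_1,l_2,\alpha_1,\alpha_2,\beta)\nonumber\\
&\quad=x^{-1}\prod_{i=1}^2\big(x-q^{h_i+1/2}t_i\big)\,T_x^{-1}
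+q^{\alpha_1+\alpha_2}x^{-1}\prod_{i=1}^2\big(x-q^{l_i-1/2}t_i\big)\,T_x\nonumber\\
&\qquad-\big\{\big(q^{\alpha_1}+q^{\alpha_2}\big)x+q^{(H+L+\alpha_1+\alpha_2)/2}\big(q^{\beta/2}+q^{-\beta/2}\big)t_1t_2x^{-1}\big\}.\label{eq:A4}
\end{align}
Here $T_xg(x)=g(qx)$, $H=\sum_ih_i$ and $L=\sum_il_i$. We define $\tilde H$ and $\tilde L$ from parameters $\tilde h_i$ and $\tilde l_i$ in the same way. Put
\begin{equation*}
P^{(1)}(x,s)=\frac{(q^{\mu}s/x;q)_\infty}{(q^{\mu_0}s/x;q)_\infty},\qquad (a;q)_\infty=\prod_{j\ge0}\big(1-aq^j\big).
\end{equation*}
Our subject is the main theorem of \cite{TakK}.

\begin{Theorem}[{Takemura \cite[Theorem 1.1]{TakK}}]\label{thm:main}
Suppose that
\begin{gather}
\chi=\big(\tilde H-\tilde L+\tilde\alpha_1-\tilde\alpha_2-\tilde\beta\big)/2,\qquad
\nu=\mu_0+\alpha_1-\tilde\alpha_2,\qquad \mu=\mu_0+\chi+1,\nonumber\\
\beta=-\tilde\beta-\chi,\qquad \alpha_2=\alpha_1+\tilde\alpha_1-\tilde\alpha_2-\chi,\nonumber\\
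l_i=\tilde h_i+\mu_0,\qquad h_i=\tilde l_i+\mu_0+\chi\qquad(i=1,2).\label{eq:par4}
\end{gather}
Then, for $\Phi=x^{-\alpha_1}s^{1+\chi-\tilde\alpha_1}P^{(1)}(x,s)$,
\begin{equation*}
A^{\langle4\rangle}(x;h_1,h_2,l_1,l_2,\alpha_1,\alpha_2,\beta)\,\Phi
=q^{\nu}A^{\langle4\rangle}\big(s;\tilde h_1,\tilde h_2,\tilde l_1,\tilde l_2,\tilde\alpha_1,\tilde\alpha_2,\tilde\beta\big)\,\Phi .
\end{equation*}
\end{Theorem}

This theorem gives a convergent form of the $q$-integral transformation found formally in \cite{STT}, and Murakami and Takemura \cite{MT} have since used that transformation to construct special solutions. The only earlier proof that we know is the one in \cite{TakK}. It divides by $\Phi$ to reach an identity of rational functions in $x$ and $s$, factors two combinations of the coefficients to cancel the denominators, and then multiplies out and compares terms.

We show that this calculation can be dispensed with. The second-order identity is the sum of two first-order identities, each of which holds separately. By linearity it suffices to check them for the coefficients $1$, $x$ and $x^{-1}$, where they become the difference equations of $P^{(1)}$. Nothing in two variables has to be factored or expanded. Adding the coefficients $x^{\pm2}$ gives the identities for the two variants of the $q$-Heun equation \cite{TakqH}, whose proofs are not written out in \cite{TakK}.

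The idea of deducing a kernel identity from identities for simpler operators appears in the work of Rains and Ruijsenaars \cite{RR}, who use sums of products of Sklyanin generators in the elliptic case. Here no products are needed. Our first-order operators are close to the generators of $U_q(\mathfrak{sl}_2)$ used in \cite{WZ} and to the S-Heun operators of \cite{BGVZ}. The cases $1$ and $x^{-1}$ have integrated counterparts in Nobukawa's rules for commuting the $q$-Euler transformation with the shift and the $q$-derivative \cite[Section~3]{Nob}. None of these results is used below.

Section~\ref{sec:ker} contains the proofs of the kernel function identities. Section~\ref{sec:int} derives the $q$-integral transformations from them, and Section~\ref{sec:rem} closes with two remarks.

We fix $q\in\mathbb C$ with $0<|q|<1$, and choose the branches of all powers so that $(qx)^a=q^ax^a$.

\section{Kernel functions for the $q$-Heun equation and its variants}\label{sec:ker}

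Since $(a;q)_\infty=(1-a)(qa;q)_\infty$, the function $P^{(1)}$ solves
\begin{align}
P(x,s/q)=P(qx,s)&=\frac{x-q^{\mu-1}s}{x-q^{\mu_0-1}s}\,P(x,s),\nonumber\\
P(x,qs)=P(x/q,s)&=\frac{x-q^{\mu_0}s}{x-q^{\mu}s}\,P(x,s).\label{eq:P}
\end{align}
We prove Theorem~\ref{thm:main} in its general form.

\begin{Theorem}[{\cite[Theorem 2.1]{TakK}}]\label{thm:A4}
Theorem~\ref{thm:main} holds with $P^{(1)}$ replaced by any solution $P$ of \eqref{eq:P}.
\end{Theorem}

Let $\Phi=x^{-\alpha_1}s^{1+\chi-\tilde\alpha_1}P(x,s)$, where $\mu=\mu_0+\chi+1$, and put
\begin{equation*}
X=q^{\alpha_1}T_x,\qquad S=q^{\tilde\alpha_1}T_s,\qquad \tau=q^{\chi+1},\qquad \kappa_+=q^{\mu_0-1},\qquad \kappa_-=q^{\mu}.
\end{equation*}
With the denominators cleared, \eqref{eq:P} reads
\begin{equation}\label{eq:Phi}
X^{\pm1}\Phi=\tau^{\pm1}S^{\mp1}\Phi,\qquad
x\big(X^{\pm1}-1\big)\Phi=\kappa_\pm s\big(X^{\pm1}-\tau^{\pm1}\big)\Phi .
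\end{equation}
For a Laurent polynomial $f$, let $f_>$ and $f_<$ be its parts of positive and of negative degree. Define
\begin{equation*}
D_x^\pm[f]=f(x)X^{\pm1}-f_>(x)-\tau^{\pm1}f_<(x),
\end{equation*}
and define $D_s^\pm[f]$ by the same formula with $s,S$ in place of $x,X$.

\begin{Proposition}\label{prop:first}
If $f$ is a linear combination of $1$, $x$ and $x^{-1}$, then
\begin{equation}\label{eq:first}
D_x^\pm[f(x)]\,\Phi=D_s^\mp\big[\tau^{\pm1}f(\kappa_\pm s)\big]\,\Phi .
\end{equation}
\end{Proposition}

\begin{proof}
For $f=1$, $x$, $x^{-1}$ the assertions are
\begin{align*}
X^{\pm1}\Phi&=\tau^{\pm1}S^{\mp1}\Phi,\\
x\big(X^{\pm1}-1\big)\Phi&=\kappa_\pm s\big(\tau^{\pm1}S^{\mp1}-\tau^{\pm1}\big)\Phi,\\
x^{-1}\big(X^{\pm1}-\tau^{\pm1}\big)\Phi&=(\kappa_\pm s)^{-1}\big(\tau^{\pm1}S^{\mp1}-1\big)\Phi .
\end{align*}
The first line is the first equation of \eqref{eq:Phi}. Once it is substituted, the second line is the second equation of \eqref{eq:Phi}, and the third is that equation divided by $\kappa_\pm xs$.
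\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A4}]
Write $A$ and $\tilde A$ for the two operators in the theorem. Put
\begin{equation*}
F(x)=q^{\alpha_1}x^{-1}\prod_{i=1}^2\big(x-q^{h_i+1/2}t_i\big),\qquad
G(x)=q^{\alpha_2}x^{-1}\prod_{i=1}^2\big(x-q^{l_i-1/2}t_i\big),
\end{equation*}
and form $\tilde F$, $\tilde G$ from the parameters with tildes. By \eqref{eq:par4} we have $H-L+\alpha_1-\alpha_2-\beta=-2\chi+4\chi$, so the formula for $\chi$ also holds without tildes. The four terms in the braces of \eqref{eq:A4} are therefore
\begin{equation*}
F_>=q^{\alpha_1}x,\quad G_>=q^{\alpha_2}x,\quad
\tau^{-1}F_<=q^{\alpha_1+H-\chi}t_1t_2x^{-1},\quad \tau G_<=q^{\alpha_2+L+\chi}t_1t_2x^{-1},
\end{equation*}
and likewise with tildes. That is,
\begin{equation}\label{eq:split}
A=D_x^-[F]+D_x^+[G],\qquad \tilde A=D_s^-[\tilde F]+D_s^+[\tilde G].
\end{equation}
The relations \eqref{eq:par4} also give
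\begin{equation}\label{eq:scale}
\tau^{-1}F(\kappa_-s)=q^\nu\tilde G(s),\qquad \tau G(\kappa_+s)=q^\nu\tilde F(s).
\end{equation}
Indeed, the linear factors agree by the formulas for $h_i$ and $l_i$, and the leading coefficients agree because $\alpha_1+\mu_0=\nu+\tilde\alpha_2$ and $\alpha_2+\mu_0+\chi=\nu+\tilde\alpha_1$. Proposition~\ref{prop:first} now yields
\begin{equation*}
D_x^-[F]\Phi=q^\nu D_s^+[\tilde G]\Phi,\qquad D_x^+[G]\Phi=q^\nu D_s^-[\tilde F]\Phi,
\end{equation*}
and the sum of these is $A\Phi=q^\nu\tilde A\Phi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and we turn to the variants. For $N=3,4$, the variant of the $q$-Heun equation of degree $N$ is the eigenvalue problem for
\begin{align}
A^{\langle6-N\rangle}={}&x^{2-N}\prod_{i=1}^N\big(x-q^{h_i+1/2}t_i\big)\,T_x^{-1}
+q^{2\alpha+1}x^{2-N}\prod_{i=1}^N\big(x-q^{l_i-1/2}t_i\big)\,T_x\nonumber\\
&+q^{\alpha+1/2}\Big[-\big(q^{1/2}+q^{-1/2}\big)x^2+\sum_{i=1}^N\big(q^{h_i}+q^{l_i}\big)t_ix+p\,V_N(x)\Big],\label{eq:var}
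\end{align}
where $p=q^{(H+L)/2}t_1\cdots t_N$ and
\begin{equation*}
V_3=\big(q^{\beta/2}+q^{-\beta/2}\big)x^{-1},\qquad
V_4=-\big(q^{1/2}+q^{-1/2}\big)x^{-2}+\sum_{i=1}^4\big(q^{-h_i}+q^{-l_i}\big)t_i^{-1}x^{-1}.
\end{equation*}

\begin{Theorem}[{\cite[Theorems 2.2 and 2.3]{TakK}}]\label{thm:var}
Let $A$ be the operator \eqref{eq:var}, and let $\tilde A$ be the same operator in the variable $s$, with tildes on $h_i$, $l_i$, $\alpha$, $\beta$. Suppose that
\begin{gather}
\chi=\big(\tilde H-\tilde L-\tilde\beta\big)/2,\quad \beta=-\tilde\beta-\chi\quad(N=3),\qquad
\chi=\big(\tilde H-\tilde L\big)/2\quad(N=4),\nonumber\\
\nu=2\mu_0+\alpha-\tilde\alpha+\chi,\qquad \mu=\mu_0+\chi+1,\nonumber\\
l_i=\tilde h_i+\mu_0,\qquad h_i=\tilde l_i+\mu_0+\chi\qquad(1\le i\le N).\label{eq:parvar}
\end{gather}
Then $A\Phi=q^\nu\tilde A\Phi$ for $\Phi=x^{-\alpha}s^{1+\chi-\tilde\alpha}P(x,s)$, where $P$ is any solution of \eqref{eq:P}.
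\end{Theorem}

\begin{proof}
Set $\alpha_1=\alpha$, $\alpha_2=\alpha+1$ and
\begin{equation*}
F(x)=q^{\alpha_1}x^{2-N}\prod_{i=1}^N\big(x-q^{h_i+1/2}t_i\big),\qquad
G(x)=q^{\alpha_2}x^{2-N}\prod_{i=1}^N\big(x-q^{l_i-1/2}t_i\big),
\end{equation*}
and likewise with tildes. As before, the formula for $\chi$ also holds without tildes. Omitting a common factor $q^{\alpha+1/2}$, we read off
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
F_>,\ G_>: & q^{-1/2}x^2-\sum q^{h_i}t_ix, & q^{1/2}x^2-\sum q^{l_i}t_ix,\\
\tau^{-1}F_<,\ \tau G_<\ \ (N=3): & -p\,q^{\beta/2}x^{-1}, & -p\,q^{-\beta/2}x^{-1},\\
\tau^{-1}F_<,\ \tau G_<\ \ (N=4): & p\big(q^{1/2}x^{-2}-\sum q^{-h_i}t_i^{-1}x^{-1}\big), & p\big(q^{-1/2}x^{-2}-\sum q^{-l_i}t_i^{-1}x^{-1}\big).
\end{array}
\end{equation*}
So \eqref{eq:split} holds. Equation \eqref{eq:scale} holds as well: the linear factors agree, and both leading coefficients agree because $\nu+\tilde\alpha=\alpha+2\mu_0+\chi$.

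Let $R^\pm[f]$ be the left side of \eqref{eq:first} minus the right side, so that $A\Phi-q^\nu\tilde A\Phi=R^-[F]+R^+[G]$. By Proposition~\ref{prop:first}, only the terms $x^2$ and $x^{-2}$ contribute. With $y=\kappa_\pm s$ and $r=\tau^{\pm1}$, equation \eqref{eq:Phi} gives $(x-y)X^{\pm1}\Phi=(x-ry)\Phi$, whence
\begin{align*}
R^\pm\big[x^2\big]&=\big\{x^2\big(X^{\pm1}-1\big)-y^2\big(X^{\pm1}-r\big)\big\}\Phi=(1-r)xy\,\Phi,\\
R^\pm\big[x^{-2}\big]&=-(xy)^{-2}R^\pm\big[x^2\big]=(r-1)(xy)^{-1}\Phi .
\end{align*}
Since $\kappa_-=q\tau\kappa_+$, we get $R^-[x^2]=-qR^+[x^2]$ and $R^+[x^{-2}]=-q\tau^2R^-[x^{-2}]$. Writing $f_k$ for the coefficient of $x^k$ in $f$, we see that it suffices to have
\begin{equation}\label{eq:cond}
G_2=qF_2,\qquad F_{-2}=q\tau^2G_{-2}.
\end{equation}
The first equality holds because $\alpha_2=\alpha_1+1$. In the second, both sides vanish for $N=3$, while for $N=4$ we have $F_{-2}/G_{-2}=q^{H-L+3}=q^{2\chi+3}=q\tau^2$.
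\end{proof}

\section{$q$-integral transformations for the $q$-Heun equation and its variants}\label{sec:int}

We pass from the kernel identities to integral transformations by summation by parts, which is the method of \cite[Sections 3 and 4]{TakK}. Working with $F$ and $G$ lets us treat the three equations together.

Let $A$ be $A^{\langle4\rangle}$, $A^{\langle3\rangle}$ or $A^{\langle2\rangle}$, and let $(m,n)=(1,1)$, $(1,2)$ or $(2,2)$ respectively. The terms of $F$ and $G$ then have degrees between $-m$ and $n$. For the variants we keep the convention $(\alpha_1,\alpha_2)=(\alpha,\alpha+1)$. Let $A'$ be an operator of the same type in the variable $s$, with primed parameters, and put
\begin{equation*}
\tilde h_i=l_i',\qquad \tilde l_i=h_i',\qquad \tilde\beta=\beta',\qquad
\tilde\alpha_i=2-\alpha_i'\ \ (n=1),\qquad \tilde\alpha=2-\alpha'\ \ (n=2).
\end{equation*}
Choose $\mu_0$ and $\alpha_1$ freely, and determine the other parameters by \eqref{eq:par4} or \eqref{eq:parvar}. With $\lambda=1-\chi-\alpha_1'$ we have $\Phi=x^{-\alpha_1}s^{-\lambda}P$.

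For $\xi\ne0$, the Jackson integral is
\begin{equation*}
\int_0^{\xi\infty}f(s)\,{\rm d}_qs=(1-q)\sum_{s\in\xi q^{\mathbb Z}}sf(s),
\end{equation*}
and all limits in $s$ are taken along $\xi q^{\mathbb Z}$. We take for $P$ either $P^{(1)}$ or the following second solution of \eqref{eq:P}:
\begin{equation*}
P^{(2)}(x,s)=(x/s)^{\chi+1}\frac{(q^{1-\mu_0}x/s;q)_\infty}{(q^{1-\mu}x/s;q)_\infty}.
\end{equation*}
To avoid poles we assume $x\notin\xi q^{\mu_0+\mathbb Z}$ in the first case and $x\notin\xi q^{\mu+\mathbb Z}$ in the second. By \eqref{eq:P}, the ratio $P^{(2)}/P^{(1)}$ is constant on $\xi q^{\mathbb Z}$, with value
\begin{equation*}
\Theta=(x/\xi)^{\chi+1}\frac{\vartheta_q(q^{1-\mu_0}x/\xi)}{\vartheta_q(q^{1-\mu}x/\xi)},\qquad
\vartheta_q(t)=(t;q)_\infty(q/t;q)_\infty(q;q)_\infty .
\end{equation*}
Moreover $P^{(1)}\to1$ as $s\to0$, and $s^{\chi+1}P^{(2)}\to x^{\chi+1}$ as $s\to\infty$. Hence the limits $P_0=\lim_{s\to0}P$ and $P_\infty=\lim_{s\to\infty}s^{\chi+1}P$ exist, and
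\begin{equation*}
(P_0,P_\infty)=\big(1,\,x^{\chi+1}\Theta^{-1}\big)\ \text{ for }P^{(1)},\qquad
(P_0,P_\infty)=\big(\Theta,\,x^{\chi+1}\big)\ \text{ for }P^{(2)}.
\end{equation*}

\begin{Theorem}[{cf.\ \cite[Theorems 4.1, 4.3 and 4.4]{TakK}}]\label{thm:int}
Let $\xi$ be constant or a constant multiple of $x$. Suppose that $A'v=E'v$ and that the limits
\begin{equation*}
C_1=\lim_{s\to0}s^{1-m-\lambda}v(s),\qquad C_2=\lim_{s\to\infty}s^{\alpha_1'+n-1}v(s)
\end{equation*}
exist. Then $g(x)=\int_0^{\xi\infty}v(s)\Phi(x,s)\,{\rm d}_qs$ converges absolutely, and
\begin{equation*}
Ag=Eg+(1-q)(g_2-g_1),\qquad E=q^{\alpha_1-\alpha_1'+n\mu_0+(n-1)\chi}E',
\end{equation*}
where
\begin{equation*}
g_1=C_1x^{-\alpha_1}P_0\big(\kappa_+^{-m}G_{-m}-\kappa_-^{-m}F_{-m}\big),\qquad
g_2=C_2x^{-\alpha_1}P_\infty\big(\tau\kappa_+^{n}G_{n}-\tau^{-1}\kappa_-^{n}F_{n}\big).
\end{equation*}
\end{Theorem}

\begin{proof}
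Put $u=s^{-\lambda}v$. Then
\begin{equation}\label{eq:asym}
u=s^{m-1}(C_1+o(1))\quad(s\to0),\qquad u=s^{\chi-n}(C_2+o(1))\quad(s\to\infty).
\end{equation}
The summand $sv\Phi=x^{-\alpha_1}suP$ is thus $O(|s|^m)$ at $0$ and $O(|s|^{-n})$ at $\infty$, so the sum converges absolutely. The same is true with $q^{\pm1}x$ in place of $x$. If $\xi$ is a multiple of $x$, the shifts $T_x^{\pm1}$ do not change the set $\xi q^{\mathbb Z}$. We may therefore treat $\xi$ as a constant.

For an operator $B=a(s)T_s^{-1}+b(s)+c(s)T_s$, put $B^*=qa(qs)T_s+b(s)+q^{-1}c(s/q)T_s^{-1}$. Then
\begin{gather}
s\big(v\,B\Phi-\Phi\,B^*v\big)=W(s/q)-W(s),\label{eq:green}\\
W(s)=s\big\{qa(qs)v(qs)\Phi(x,s)-c(s)v(s)\Phi(x,qs)\big\}.\nonumber
\end{gather}
We take $B=q^\nu\tilde A$, so that $B\Phi=A\Phi$ by Section~\ref{sec:ker}.

To identify $B^*$, let $\tilde\sigma=(\tilde\alpha_1+\tilde\alpha_2)/2$ and $\sigma'=(\alpha_1'+\alpha_2')/2=n+1-\tilde\sigma$. By \eqref{eq:A4} and \eqref{eq:var}, the operators $q^{-\tilde\sigma}\tilde A$ and $q^{-\sigma'}A'$ have the same shift-free term $U(s)$, and
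\begin{equation*}
q^{-\tilde\sigma}\tilde A^*=q^{\sigma'}s^{-m}\prod_i\big(s-q^{l_i'-1/2}t_i\big)T_s+U(s)
+q^{-\sigma'}s^{-m}\prod_i\big(s-q^{h_i'+1/2}t_i\big)T_s^{-1}=q^{-\sigma'}A'.
\end{equation*}
Hence $B^*v=q^{\nu+\tilde\sigma-\sigma'}E'v=Ev$, and the left side of \eqref{eq:green} equals $sv\,(A-E)\Phi$.

By \eqref{eq:split} and \eqref{eq:scale} we have $a(s)=q^{-\lambda}G(\kappa_+s)$ and $c(s)=q^{\lambda}F(\kappa_-s)$, so
\begin{equation*}
W(s)=x^{-\alpha_1}s\big\{qG(q\kappa_+s)u(qs)P(x,s)-F(\kappa_-s)u(s)P(x,qs)\big\}.
\end{equation*}
By \eqref{eq:asym}, this tends to $g_1$ as $s\to0$ and to $g_2$ as $s\to\infty$. Summing \eqref{eq:green} over $\xi q^{\mathbb Z}$ proves the theorem.
\end{proof}

For the $q$-Heun equation, the constants in parentheses in $g_1$ and $g_2$ are
\begin{equation*}
q^{\mu_0+\alpha_1+h_1'+h_2'+\chi}\big(q^{\beta'}-1\big)t_1t_2\qquad\text{and}\qquad q^{\mu_0+\alpha_1}\big(q^{\alpha_2'-\alpha_1'}-1\big),
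\end{equation*}
so we recover \cite[Theorem 4.1]{TakK} and its version for $P^{(2)}$. For the variants, \cite[Theorems 4.3 and~4.4]{TakK} are the case $P=P^{(1)}$, $C_1=C_2=0$.

\section{Concluding remarks}\label{sec:rem}

The relations \eqref{eq:par4} and \eqref{eq:parvar} have a simple meaning. They ensure that $A$ and $\tilde A$ split as in \eqref{eq:split} with the same $\tau$, and that $F$ and $G$ are exchanged and rescaled as in \eqref{eq:scale}. The two factorizations in Takemura's proof express the same cancellation as Proposition~\ref{prop:first} for $f=F$ and $f=G$. They become unnecessary once each monomial of $F$ and $G$ is grouped with its share of the shift-free term.

The product form of $F$ and $G$ served only to match parameters. For any Laurent polynomials $F$, $G$ with degrees between $-2$ and $2$ that satisfy \eqref{eq:cond}, the argument of Section~\ref{sec:ker} proves
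\begin{equation*}
\big(D_x^-[F]+D_x^+[G]\big)\Phi=\big(D_s^+\big[\tau^{-1}F(\kappa_-s)\big]+D_s^-\big[\tau G(\kappa_+s)\big]\big)\Phi .
\end{equation*}
Thus the three kernel identities belong to one linear family. The family also contains confluent operators, in which an extreme coefficient of $F$ or $G$ vanishes, and no limit is needed to reach them.

\end{document}
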